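\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\F}{\mathcal F}
\newcommand{\FD}{\mathcal F(\Delta)}
\newcommand{\oo}{\omega}
\DeclareMathOperator{\depth}{depth}

\title{Symbolic Powers and Cheapest Bases of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $S:=\Bbbk[x_1,\ldots,x_n]$ be a polynomial ring over a field. By a theorem
of Cowsik and Nori \cite{CN}, complete intersections are the only homogeneous
radical ideals of $S$ whose ordinary powers are all Cohen--Macaulay. Symbolic
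powers leave more room. For the Stanley--Reisner ideal $I_\D$ of a simplicial
complex, Varbaro \cite{Va} and Minh and Trung \cite{MT} found out exactly how
much:

\medskip
\emph{Every symbolic power of $I_\D$ is Cohen--Macaulay $\iff$ $\D$ is a matroid.}
\medskip

This is the main theorem of Chapter 4 of Varbaro's thesis
\cite[Theorem 4.1.1]{thesis}, where it is extended to the so-called
good-weighted monomial ideals \cite[Theorem 4.1.6]{thesis}. The aim of this
note is to give a short proof of both statements.

Several proofs of the square-free case are available. Varbaro computes the
dimension of the symbolic fiber cone, and relies on the Noetherianity and
Cohen--Macaulayness of the symbolic Rees algebra, due to Herzog, Hibi and Trung
\cite{HHT}. Minh and Trung combine Takayama's formula for local cohomology with
linear programming. Terai and Trung \cite{TT} showed that one Cohen--Macaulay
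symbolic power of order at least $3$ already forces $\D$ to be a matroid.
Bandari and Soleyman Jahan \cite{BS} proved that the symbolic powers of a
matroid are clean, see also Rahmati-Asghar \cite{RA}. The most elementary proof
of the whole equivalence that we know is the one of Lyle and Mantero \cite{LM}.
They polarize the symbolic power, describe the associated primes of the
polarization, and obtain vertex decomposability from a suitable order on the
Alexander dual. For the converse they use a characterization of Serre's
condition $(S_2)$ through the Hochster--Huneke graph.

The proof below takes place in $S$ itself. For the \emph{if-part}, the exponent
vector of a monomial assigns a cost to each basis of the matroid, and we sort
the monomials by the cost of their cheapest basis. Since a basis is the cheapest
as soon as no single exchange improves it, each layer of the resulting
filtration is a free module over a polynomial ring. There is no induction, and
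not even the Cohen--Macaulayness of $S/I_\D$ is assumed. For the
\emph{only if-part}, we take the colon by one monomial and read the exchange
axiom off the result. The weights add almost nothing to either argument.

Two consequences follow with little extra work: the bound $3$ of Terai and Trung
(Corollary \ref{three}) and an extension of the if-part to valuated matroids
(Corollary \ref{valuated}). In the last section we point out that the auxiliary
statement from which \cite{thesis} deduces the weighted only if-part is false as
stated, so the proof given here also repairs that step.

\section{The proof of the main result}

Let $\D$ be a simplicial complex on $[n]$ and $\FD\neq\emptyset$ its set of
facets. For $F\subseteq[n]$ and $a\in\RR^n$ set $\wp_F:=(x_i:i\in F)$ and
$a(F):=\sum_{i\in F}a_i$. For $i\in F$ and $j\notin F$ we abbreviate
$(F\setminus\{i\})\cup\{j\}$ to $F-i+j$, and we call this set \emph{adjacent} to
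$F$. The complex $\D$ is a \emph{matroid} if it satisfies the exchange axiom:
\begin{equation}\label{exchange}
\forall\ F,G\in\FD,\ \ \forall\ i\in F\setminus G,\ \ \exists\ j\in G\setminus F
\ :\ F-i+j\in\FD .
\end{equation}
The cover ideal of $\D$ is $J(\D):=\bigcap_{F\in\FD}\wp_F$. If $\D^c$ is the
complex whose facets are the complements of those of $\D$, then $I_\D=J(\D^c)$.

We use two textbook facts on matroids: they are pure, and $\D$ is a matroid if
and only if $\D^c$ is (Oxley \cite[Lemma 1.2.1, Theorem 2.1.1]{Ox}). From
commutative algebra we need that Cohen--Macaulay quotients of $S$ are unmixed
and localize, the Auslander--Buchsbaum formula, and the depth lemma (Bruns and
Herzog \cite[Sections 1.2, 1.3, 2.1]{BH}). The latter says that, for an exact
sequence $0\to L\to M\to N\to0$ of finitely generated graded modules, or of
finitely generated modules over a local ring,
\begin{gather*}
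\depth M\geq\min\{\depth L,\ \depth N\},\qquad
\depth L\geq\min\{\depth M,\ \depth N+1\},\\
\depth N\geq\min\{\depth L-1,\ \depth M\}.
\end{gather*}

\begin{thm}[Minh--Trung, Varbaro]\label{main}
For a simplicial complex $\D$ on $[n]$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $S/I_\D^{(k)}$ is Cohen--Macaulay for all $k\geq1$.
\item[(ii)] $S/J(\D)^{(k)}$ is Cohen--Macaulay for all $k\geq1$.
\item[(iii)] $\D$ is a matroid.
\end{itemize}
\end{thm}

To state the weighted version, attach a positive integer $\oo_F$ to each facet
$F$ and set
\[
J(\D,\oo):=\bigcap_{F\in\FD}\wp_F^{\oo_F}.
\]
Thus $x^a\in J(\D,\oo)$ if and only if $a(F)\geq\oo_F$ for all facets $F$.
Localizing at each $\wp_F$ shows that $J(\D,\oo)^{(k)}=J(\D,k\oo)$. Following
\cite{thesis}, the weight $\oo$ is \emph{good} if there is $\lambda\in\RR_{>0}^n$
with $\oo_F=\lambda(F)$ for all $F\in\FD$.

\begin{thm}[Varbaro]\label{general}
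Let $\oo$ be a good weight on $\D$. The rings $S/J(\D,\oo)^{(k)}$, $k\geq1$, are
all Cohen--Macaulay if and only if $\D$ is a matroid.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{general}]
Under either (ii) or (iii), all facets have the same cardinality $d$. If $d=0$,
then $J(\D)=0$ and both conditions hold. Otherwise the constant weight $1$ is
good, with $\lambda_i=1/d$, so (ii) and (iii) are equivalent. This equivalence
for $\D^c$, together with matroid duality, shows that (i) and (iii) are
equivalent.
\end{proof}

\subsection{The cheapest facet of a matroid}

The combinatorial input is the classical optimality criterion that goes with the
greedy algorithm (see Edmonds \cite{Ed}).

\begin{lemma}\label{local}
Let $\D$ be a matroid, and let $c\in\RR^n$ be such that the costs $c(F)$ of the
facets are pairwise distinct. A facet is the cheapest of all if and only if it
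is cheaper than every adjacent facet.
\end{lemma}

\begin{proof}
The cheapest facet has the second property, so it is enough to see that two
different facets $F,G$ cannot both have it. Choose $i$ in their symmetric
difference with $c_i$ largest, say $i\in F\setminus G$. By \eqref{exchange}
there is $j\in G\setminus F$ such that $F-i+j$ is a facet. Since $c_j\leq c_i$,
the facet $F$ is not cheaper than $F-i+j$.
\end{proof}

\subsection{If-part of Theorem \ref{general}}

\begin{proof}
Let $\D$ be a matroid whose facets have cardinality $d$. Multiples of a good
weight are good, so it suffices to treat $J:=J(\D,\oo)$. For $a\in\NN^n$ and
$F\in\FD$ define
\[
c_a(F):=a(F)-\oo_F+\sum_{i\in F}2^{-i},\qquad\qquad
\varphi(a):=\min_{F\in\FD}c_a(F).
\]
The integer part of $c_a(F)$ is $a(F)-\oo_F$, and the binary digits of its
fractional part list the elements of $F$. Hence:
\begin{itemize}
\item[(A)] $x^a\in J$ if and only if $\varphi(a)\geq0$.
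\item[(B)] If $c_a(F)=c_{a'}(G)$, then $F=G$.
\end{itemize}
Moreover $c_a(F)=\sum_{i\in F}(a_i-\lambda_i+2^{-i})$, so Lemma \ref{local}
gives:
\begin{itemize}
\item[(C)] $\varphi(a)=c_a(F)$ if and only if $c_a(F)<c_a(F')$ for all facets
$F'$ adjacent to $F$.
\end{itemize}

The function $\varphi$ is nondecreasing in each coordinate and has values in
$2^{-n}\ZZ$. So it takes only finitely many negative values $t_1<\dots<t_r$.
With $t_{r+1}:=0$, the spaces
$J_s:=\langle x^a:\varphi(a)\geq t_s\rangle_\Bbbk$ are ideals, and by (A)
\[
S=J_1\supset J_2\supset\dots\supset J_{r+1}=J .
\]
Fix $s\leq r$ and put $M:=J_s/J_{s+1}$. The monomials $x^a$ with
$\varphi(a)=t_s$ form a $\Bbbk$-basis of $M$. By (B), the value $t_s$ is the
cost of one facet $F$ only, whatever $a$ is. Let $m\in\NN$ be such that
$c_a(F)=t_s$ means $a(F)=m$. We claim that \emph{$M$ is a free $S/\wp_F$-module.}

Multiplying a basis monomial by $x_i$, with $i\in F$, changes $a(F)$. The value
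of $\varphi$ is then no longer $t_s$, so it is larger. Thus $\wp_FM=0$. Next, by
(C), we have $\varphi(a)=t_s$ if and only if $a(F)=m$ and
\begin{equation}\label{orthant}
a_j>a_i+c_0(F)-c_0(F-i+j)\qquad\text{whenever }F-i+j\in\FD .
\end{equation}
Prescribe the restriction $b\in\NN^F$ of $a$ to $F$, with $b(F)=m$. Each
inequality in \eqref{orthant} is then a lower bound on a single coordinate
$a_j$, $j\notin F$. So there is a least solution $u_b\in\NN^n$ extending $b$,
and the other ones are obtained by raising its coordinates outside $F$
arbitrarily. Therefore
\[
M=\bigoplus_{b\in\NN^F,\ b(F)=m}x^{u_b}\cdot\Bbbk[x_j:j\notin F],
\]
which proves the claim. Every $J_s/J_{s+1}$ thus has depth $n-d$, and the depth
lemma yields $\depth S/J\geq n-d=\dim S/J$.
\end{proof}

\begin{example}
Take $J=(x_1,x_2)^2\cap(x_1,x_3)^2\cap(x_2,x_3)^2$. The six layers, by
increasing cost, are:
\[
\begin{array}{c|cccccc}
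F & \{2,3\} & \{1,3\} & \{1,2\} & \{2,3\} & \{1,3\} & \{1,2\}\\
m & 0&0&0&1&1&1\\
x^{u_b} & 1 & x_2 & x_3 & x_1x_2,\ x_1x_3 & x_1x_2^2,\ x_2x_3
 & x_1x_3^2,\ x_2x_3^2
\end{array}
\]
In particular the Hilbert series of $S/J$ is $(1+2z+3z^2+3z^3)/(1-z)$.
\end{example}

\begin{remark}
The proof exhibits a prime filtration of $S/J$ by minimal primes. That such a
filtration exists for constant weights is the result of \cite{BS}. Three other
antecedents should be named. For the constant weight $1$, our order on the
facets is a lexicographic shelling (Bj\"orner \cite{Bj}; for general linear
costs see Heaton and Samper \cite{HS}). The passage from $b$ to $u_b$ is
analogous to \cite[Lemma 4.1.8]{thesis}, by which a basic cover of a matroid is
determined by its values on a facet where it is tight. Such facets are studied
further by Mantero and Nguyen \cite{MN}, who call them focal.
\end{remark}

\subsection{Only if-part of Theorem \ref{general}}

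The next lemma is known: it follows from the criterion of Minh and Trung
\cite{MT} in terms of degree complexes. We give a direct proof. Its first half
is a case of an inequality of Rauf \cite{Ra}, and its second half is
Hartshorne's connectedness argument \cite{Ha}.

\begin{lemma}\label{connected}
Let $\oo$ be any weight such that $S/J(\D,\oo)$ is Cohen--Macaulay, and let
$a\in\NN^n$. Then the family
\[
\F_a:=\{F\in\FD: a(F)<\oo_F\}
\]
is connected under adjacency.
\end{lemma}

\begin{proof}
Set $J:=J(\D,\oo)$. By unmixedness all facets have the same cardinality $d$. We
may assume $\F_a\neq\emptyset$, so that
\[
K:=J:x^a=\bigcap_{F\in\F_a}\wp_F^{\oo_F-a(F)}
\]
has height $d$. Take a $\ZZ^n$-graded free resolution of $S/J$ of length $d$,
and keep only the components whose degree is coordinatewise at least $a$. This
operation is exact, turns each $S(-b)$ into a free module of rank one, and turns
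$S/J$ into $x^a\cdot(S/J)\cong S/K$. So $S/K$ has projective dimension at most
$d$, hence it is Cohen--Macaulay.

Now split $\F_a$ into two nonempty parts, and write $K=K'\cap K''$ accordingly.
Choose $A$ in the first part and $B$ in the second with $|A\cup B|$ smallest.
Then $P:=\wp_{A\cup B}$ is a minimal prime of $K'+K''$. Localize at $P$ the
exact sequence
\[
0\longrightarrow S/K\longrightarrow S/K'\oplus S/K''\longrightarrow
S/(K'+K'')\longrightarrow0 .
\]
The last module acquires depth $0$. The middle one has positive depth, as its
associated primes have height $d<|A\cup B|$. By the depth lemma,
$\depth(S/K)_P\leq1$. Since $(S/K)_P$ is Cohen--Macaulay of dimension
$|A\cup B|-d$, the facets $A$ and $B$ are adjacent.
\end{proof}

\begin{proof}[Proof of the only if-part of Theorem \ref{general}]
Again all facets have the same cardinality $d\geq1$. The linear system
$\lambda(F)=\oo_F$ has integer coefficients and a positive real solution, so it
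has a positive rational one. We take $\lambda$ rational, and choose $k$ such
that every $k\lambda_j$ is an integer and is at least $2$.

Given $F,G\in\FD$ and $i\in F\setminus G$, define $b\in\ZZ^n$ by
\[
b_j:=\begin{cases}
2 & \text{if } j\in F\setminus\{i\},\\
1 & \text{if } j\in G\setminus F,\\
3-2d & \text{if } j=i,\\
-2d & \text{if } j\notin F\cup G.
\end{cases}
\]
Then $a:=k\lambda-b$ belongs to $\NN^n$. Lemma \ref{connected}, applied to the
weight $k\oo$, says that the facets $H$ with $b(H)\geq1$ form a connected
family. This family contains $F$ and $G$, because $b(F)=1$ and $b(G)\geq d$. So
it contains a facet $F-u+v$ adjacent to $F$, and $b(F)=1$ forces $b_v\geq b_u$.
As $v\notin F$, we have $b_v\leq1$, whence $u=i$. Then $b_v\geq3-2d$, whence
$v\in G$. This is \eqref{exchange}.
\end{proof}

\section{Two consequences}

For constant weights, Lemma \ref{connected} also gives the Cohen--Macaulay part
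of the theorem of Terai and Trung \cite[Theorem 3.6]{TT}. The second half of the
proof is a local-to-global argument of a kind familiar in matroid theory (see
Murota \cite[Chapter 6]{Mu}).

\begin{corollary}\label{three}
If $S/J(\D)^{(k)}$ or $S/I_\D^{(k)}$ is Cohen--Macaulay for a single $k\geq3$,
then $\D$ is a matroid.
\end{corollary}

\begin{proof}
By duality it suffices to treat $J(\D)^{(k)}$. The complex is pure, and by Lemma
\ref{connected} each family $\F_a=\{H\in\FD:a(H)<k\}$ is connected. Let $F,G$ be
facets and $i\in F\setminus G$.

Suppose first that $|G\setminus F|\leq2$. Let $a$ be $k-1$ at $i$, $0$ on the
rest of $F$, $1$ on $G\setminus F$, and $k$ elsewhere. Then $F,G\in\F_a$, so
$\F_a$ contains some $F-u+v$. Since $a(F)=k-1$, we get $a_v\leq a_u$. As
$a_v\geq1$, this forces $u=i$, and then $v\in G$. So \eqref{exchange} holds for
such pairs.

In general, let $a$ be $0$ on $F\cup G$ and $k$ elsewhere, so that $\F_a$
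consists of the facets contained in $F\cup G$. Call $H\in\F_a$ \emph{close} if
it is equal or adjacent to a member of $\F_a$ not containing $i$. Then $G$ is
close. Let $H\in\F_a$ be adjacent to a close facet. There is $H'\in\F_a$ with
$i\notin H'$ and $|H'\setminus H|\leq2$. Either $i\notin H$, or the first case
provides $j\in H'\setminus H$ with $H-i+j\in\F_a$. In both cases $H$ is close.
By connectedness $F$ is close, which is \eqref{exchange}.
\end{proof}

Following Dress and Wenzel \cite{DW}, call $(\D,\oo)$ a \emph{valuated matroid}
if for all $F,G\in\FD$ and $i\in F\setminus G$ there is $j\in G\setminus F$ such
that $F':=F-i+j$ and $G':=G-j+i$ are facets and
\[
\oo_{F'}+\oo_{G'}\geq\oo_F+\oo_G .
\]

\begin{corollary}\label{valuated}
If $(\D,\oo)$ is a valuated matroid with positive integer weights, then
$S/J(\D,\oo)^{(k)}$ is Cohen--Macaulay for all $k\geq1$.
\end{corollary}

\begin{proof}
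The complex $\D$ is a matroid, and $(\D,k\oo)$ is valuated too, so we may assume
$k=1$. In the proof of the if-part, $\lambda$ served only to obtain (C). Here
(C) is the optimality criterion of \cite{DW}, which is checked as follows. Let
$G$ be the cheapest facet for $c_a$ and let $F\neq G$ be another facet. Choose
$i\in F\setminus G$, and take $F',G'$ as in the definition. Then
$c_a(F')+c_a(G')\leq c_a(F)+c_a(G)$ and $c_a(G')>c_a(G)$. So the adjacent facet
$F'$ is cheaper than $F$.
\end{proof}

\section{Comments}

The strict positivity of $\lambda$ played no role in the if-part. In the only
if-part it cannot be dropped.

\begin{example}\label{path}
Let $\D$ be the path with facets $\{1,2\},\{2,3\},\{3,4\}$, which is not a
matroid. The vector $\lambda=(0,1,1,0)$ induces the weights $1,2,1$, and the
$k$th symbolic power of $J(\D,\oo)$ is $A\cap B\cap C$, where
\[
A:=(x_1,x_2)^k,\qquad B:=(x_2,x_3)^{2k},\qquad C:=(x_3,x_4)^k .
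\]
The variable $x_4$ is regular modulo $A+B$. Since $B\subseteq A+C$, we have
$(A\cap B)+C=(A+C)\cap(B+C)=B+C$, and $x_1$ is regular modulo this ideal. Apply
the depth lemma to the exact sequence relating intersection and sum, first for
$A,B$ and then for $A\cap B,C$. We get $\depth S/(A\cap B\cap C)=2$, so all the
symbolic powers are Cohen--Macaulay.
\end{example}

In \cite{thesis} the only if-part of Theorem \ref{general} is deduced from
Theorem 4.1.12 there. It asserts that $\D$ is a matroid whenever $S/J(\D,\oo)$
is Cohen--Macaulay and all weights are at least $\dim\D+2$. Example \ref{path},
with $k\geq3$, contradicts this. The argument given there is valid when all
weights are equal to $\dim\D+2$, which is enough for Theorem \ref{main}.

\begin{example}
On the complete graph $K_4$, give weight $1$ to $\{1,2\}$ and $\{3,4\}$ and
weight $2$ to the other edges. This is a valuated matroid, so all the symbolic
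powers are Cohen--Macaulay. The weight is not good, because
$\oo_{\{1,2\}}+\oo_{\{3,4\}}\neq\oo_{\{1,3\}}+\oo_{\{2,4\}}$.

The weight proposed for the same purpose in \cite[Remark 4.1.9]{thesis}, namely
$2$ on $\{1,2\}$ and $1$ elsewhere, fails at the third symbolic power. Indeed,
for the weight $3\oo$ and $a=(2,2,1,1)$, the family
$\F_a=\{\{1,2\},\{3,4\}\}$ is disconnected.
\end{example}

By Example \ref{path}, the converse of Corollary \ref{valuated} does not hold.
We are left with a question: \emph{Is there an exchange condition on $(\D,\oo)$
that is equivalent to the Cohen--Macaulayness of all the symbolic powers of
$J(\D,\oo)$?}

\begin{thebibliography}{99}
\small

\bibitem{BS} S. Bandari, A. Soleyman Jahan, \emph{The cleanness of (symbolic)
powers of Stanley--Reisner ideals}, Czechoslovak Math. J. 67 (2017), 767--778.

\bibitem{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and
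geometric lattices}, in: Matroid Applications, Cambridge University Press, 1992,
226--283.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge
University Press, 1993.

\bibitem{CN} R. C. Cowsik, M. V. Nori, \emph{On the fibres of blowing up},
J. Indian Math. Soc. 40 (1976), 217--222.

\bibitem{DW} A. W. M. Dress, W. Wenzel, \emph{Valuated matroids: a new look at
the greedy algorithm}, Appl. Math. Lett. 3 (1990), 33--35.

\bibitem{Ed} J. Edmonds, \emph{Matroids and the greedy algorithm},
Math. Programming 1 (1971), 127--136.

\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and connectedness},
Amer. J. Math. 84 (1962), 497--508.

\bibitem{HS} A. Heaton, J. A. Samper, \emph{Dual matroid polytopes and internal
activity of independence complexes}, arXiv:2005.04252.

\bibitem{HHT} J. Herzog, T. Hibi, N. V. Trung, \emph{Symbolic powers of monomial
ideals and vertex cover algebras}, Adv. Math. 210 (2007), 304--322.

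\bibitem{LM} J. Lyle, P. Mantero, \emph{Ordinary and symbolic powers of matroids
via polarization}, arXiv:2505.17398.

\bibitem{MN} P. Mantero, V. Nguyen, \emph{Focal matroids of covers and
homological properties of matroids}, arXiv:2603.19419.

\bibitem{MT} N. C. Minh, N. V. Trung, \emph{Cohen--Macaulayness of monomial
ideals and symbolic powers of Stanley--Reisner ideals}, Adv. Math. 226 (2011),
1285--1306.

\bibitem{Mu} K. Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Ox} J. G. Oxley, \emph{Matroid Theory}, Oxford University Press, 1992.

\bibitem{RA} R. Rahmati-Asghar, \emph{$k$-clean monomial ideals},
arXiv:1702.07574.

\bibitem{Ra} A. Rauf, \emph{Depth and Stanley depth of multigraded modules},
Comm. Algebra 38 (2010), 773--784.

\bibitem{TT} N. Terai, N. V. Trung, \emph{Cohen--Macaulayness of large powers of
Stanley--Reisner ideals}, Adv. Math. 229 (2012), 711--730.

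\bibitem{Va} M. Varbaro, \emph{Symbolic powers and matroids},
Proc. Amer. Math. Soc. 139 (2011), 2357--2366.

\bibitem{thesis} M. Varbaro, \emph{Cohomological and Combinatorial Methods in
the Study of Symbolic Powers and Equations defining Varieties}, PhD thesis,
Universit\`a di Genova, arXiv:1105.5507.

\end{thebibliography}
\end{document}
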